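\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\csat}{\textup{\textsc{Csat}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cost}[1]{\lVert #1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\keywords{circuit satisfiability, solving equations, supernilpotent algebras, group rings}

\begin{document}

\begin{abstract}
Kawa\l{}ek and Krzaczkowski gave two algorithms for circuit satisfiability over a supernilpotent algebra $\m A$ of prime power order $q^h$ from a congruence modular variety. One is deterministic and tests $O(n^d)$ assignments, where $d=m^h|A|$ and $m$ is the maximal arity of the basic operations. The other is randomized and runs in linear time. We give one short proof of both results and lower the exponent to $m^{c-1}|A|$, where $c\leq h$ is the nilpotency class. The proof is an induction on $c$, and it uses no coordinatization of the algebra over a finite field.
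\end{abstract}

\title[A short proof for CSAT over supernilpotent algebras]{A short proof of the bounds for CSAT over~supernilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How hard it is to solve an equation over a fixed finite algebra depends on the structure of that algebra. The question was first studied for classical structures, such as groups and rings \cite{GR,Hor,Fol,KSz}. Idziak and Krzaczkowski \cite{IK} began a general study in which the two sides of the equation are given by a circuit:
\begin{description}
\item[$\csat(\m A)$] decide, for a circuit over $\m A$ with $n$ input gates and two output gates, whether some assignment from $A^n$ makes the outputs equal.
\end{description}

For supernilpotent algebras from congruence modular varieties, the problem is solved by a black-box algorithm: fix an element $0\in A$ and try all assignments with at most $d$ nonzero entries, for a constant $d$. Goldmann and Russell \cite{GR} introduced this method for nilpotent groups, and it was extended to supernilpotent algebras in \cite{IK,Kom18}. These papers obtain $d$ from Ramsey's theorem. Aichinger \cite{Aic}, building on work of K\'arolyi and Szab\'o \cite{KSz}, showed that $d=|A|^{\log_2|A|+\log_2m+1}$ suffices when the basic operations have arity at most $m$. For algebras of prime power order $q^h$, Kawa\l{}ek and Krzaczkowski \cite[Theorem~1.1]{KK} reduced this to $|A|^{\log_qm+1}$. We prove their theorem with a smaller exponent.

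\begin{thm}\label{thm-det}
Let $\m A$ be a supernilpotent algebra of prime power order $q^h>1$ from a congruence modular variety. Let $c$ be its nilpotency class and $m$ the maximal arity of its basic operations. Then a black-box algorithm solves $\csat(\m A)$ in time $O(n^dk)$, where $k$ is the size of the circuit and
\[
d=m^{c-1}|A|\leq \tfrac1m\,|A|^{\log_qm+1}.
\]
\end{thm}

The same argument gives their second main result \cite[Theorem~1.2]{KK}.

\begin{thm}\label{thm-rand}
For $\m A$ as in Theorem~\ref{thm-det}, the problem $\csat(\m A)$ has a linear time Monte Carlo algorithm with one-sided error.
\end{thm}

Both theorems follow at once from the next statement, which says that a solvable equation can be solved for boundedly many of its variables.

\begin{thm}\label{thm-control}
Let $\m A$ and $d$ be as in Theorem~\ref{thm-det}. If a polynomial equation over $\m A$ has a solution, then there is a set $S$ of at most $d$ variables such that every assignment to the variables outside $S$ extends to a solution.
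\end{thm}

The proof in \cite{KK} decomposes $\m A$ into simple modules along a maximal chain of congruences and identifies $A$ with $\F_q^h$. It then interpolates each coordinate of an operation by a polynomial over $\F_q$, estimates a weighted sum of the $h$ degrees, and merges $h$ equations into one. Two separate arguments produce a sparse solution and a constant fraction of solutions. The second of these can be replaced by Warning's second theorem \cite{War}, but that leaves the translation to $\F_q$ in place. The proof in \cite{Aic} also depends on a coordinatization, namely the one in \cite{AicFree}.

We avoid the translation by estimating a single quantity, the degree of the characteristic function of the solution set. This degree is defined for functions on an arbitrary finite set, so the algebra needs no coordinates. The induction passes to the quotient by the center. The center may have any exponent, and an identity in its group ring deals with all of it at once.

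The individual ingredients have precedents. Our degree is Aichinger's absorbing degree \cite{Aic}. The group ring argument in Lemma~\ref{lm-sum} is Olson's \cite{Ols}; a generalization of his theorem is applied to nilpotent rings in \cite{KSz}, and a calculus of degrees based on group rings is developed in \cite{AMo}. Bounding degrees one layer at a time is familiar from modular circuits and programs over groups \cite{BST}, and the expansion into a sum in Lemma~\ref{lm-degree} is also the starting point of \cite[Lemma~3.1]{KK}. Lemma~\ref{lm-control} is a form of the standard leading monomial argument, as in \cite{Alon} and \cite[Section~5]{KK}. Our contribution is the direct induction that joins these ideas, and the resulting bound in terms of $c$.

Section~\ref{sec-back} fixes notation and recalls the textbook description of central extensions. Section~\ref{sec-struct} bounds the degree of an equation, and Section~\ref{sec-low} deduces Theorem~\ref{thm-control}. The two algorithms are in Sections~\ref{sec-det} and~\ref{sec-rand}. Section~\ref{sec-conc} contains remarks on the constants.

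\section{Background material}\label{sec-back}

All algebras are finite and have finitely many basic operations. A \emph{polynomial} of $\m A$ is built from variables and elements of $A$ by the basic operations. Each gate of a circuit computes a polynomial, and a circuit of size $k$ is evaluated in time $O(k)$.

For commutator theory we refer to \cite{FM}. Put $\gamma_1=1_{\m A}$ and $\gamma_{i+1}=[1_{\m A},\gamma_i]$. The algebra $\m A$ is \emph{nilpotent of class $c$} if $c\geq0$ is least with $\gamma_{c+1}=0_{\m A}$. Thus class $0$ means $|A|=1$. The algebra is \emph{supernilpotent} if some higher commutator $[1_{\m A},\dots,1_{\m A}]$ equals $0_{\m A}$ \cite{AMu}. Finite supernilpotent algebras are nilpotent \cite{KeSz}, and we use supernilpotence in no other way.

We need the standard representation of an algebra as an extension of the quotient by its center \cite[Proposition~7.1]{FM}; see also \cite[Section~2]{Kom22}. It holds for algebras of any order.

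\begin{thm}[Freese and McKenzie]\label{thm-fm}
Let $\m A$ be a nilpotent algebra of class $c\geq1$ from a congruence modular variety, and let $\m B$ be its quotient by the center, which is nilpotent of class $c-1$. There is a nontrivial abelian group $Q$ such that, up to isomorphism, $A=Q\times B$ and each basic operation $f$ has the form
\[
f\bigl((y_1,b_1),\dots,(y_l,b_l)\bigr)=
\Bigl(\sum_{i=1}^l\lambda_{f,i}(y_i)+t_f(b_1,\dots,b_l),\ f^{\m B}(b_1,\dots,b_l)\Bigr)
\]
for some endomorphisms $\lambda_{f,i}$ of $Q$ and some map $t_f\colon B^l\to Q$.
\end{thm}

If $|A|=q^h$, then $|Q|$ and $|B|$ are powers of $q$, and induction gives $c\leq h$. Since $m^h=|A|^{\log_qm}$, this is the inequality in Theorem~\ref{thm-det}.

Fix the prime $q$. For a condition $P$, let $[P]\in\F_q$ be $1$ if $P$ holds and $0$ otherwise. Let $X$ be a nonempty finite set. A \emph{monomial of length $l$} on $X^n$ is a product of $l$ factors $[x_i=a_i]$ involving distinct variables. The \emph{degree} $\deg\chi$ of a function $\chi\colon X^n\to\F_q$ is the least $l\geq0$ such that $\chi$ is a linear combination of monomials of length at most $l$. A function that depends on at most $l$ variables has degree at most $l$. The degree of a sum is at most the largest degree of a summand, and the degree of a product is at most the sum of the degrees of the factors.

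The \emph{cost} of a map $u\colon X^n\to Y$ into a finite set is
\[
\cost u=\max_{y\in Y}\ \deg\,[u(\ov x)=y].
\]
Substituting maps $u_i\colon X^n\to Y$ into a monomial of length $l$ gives a product of $l$ functions of the form $[u_i(\ov x)=y_i]$. Therefore every $\psi\colon Y^N\to\F_q$ satisfies
\begin{equation}\label{eq-subst}
\deg\psi(u_1,\dots,u_N)\leq\deg\psi\cdot\max_i\cost{u_i}.
\end{equation}
Taking $\psi=[t(\ov y)=z]$, we obtain for every map $t$ defined on $Y^l$
\begin{equation}\label{eq-cost}
\cost{t(u_1,\dots,u_l)}\leq l\cdot\max_i\cost{u_i}.
\end{equation}

\section{The structure of equations over supernilpotent algebras}\label{sec-struct}

We first show that the degree of a linear equation over an abelian $q$-group is bounded independently of the number of summands.

\begin{lm}\label{lm-sum}
Let $Q$ be an abelian group whose order is a power of $q$. For every $N$, the function $[y_1+\dots+y_N=0]$ on $Q^N$ has degree at most $|Q|-1$.
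\end{lm}

\begin{proof}
Let $R$ be the group ring of $Q$ over $\F_q$, with basis $\{\tau^y:y\in Q\}$ and multiplication $\tau^y\tau^z=\tau^{y+z}$. Let $I$ be the ideal generated by the elements $\tau^y-1$. In characteristic $q$ we have $(\tau^y-1)^{|Q|}=\tau^{|Q|y}-1=0$. As $R$ is commutative, $I$ is nilpotent. So the chain $R\supseteq I\supseteq I^2\supseteq\cdots$ decreases strictly until it reaches $0$, and $\dim R=|Q|$ gives $I^{|Q|}=0$. Hence
\[
\tau^{y_1+\dots+y_N}=\prod_{i=1}^N\bigl(1+(\tau^{y_i}-1)\bigr)
=\sum_{\substack{J\subseteq\{1,\dots,N\}\\ |J|<|Q|}}\ \prod_{i\in J}(\tau^{y_i}-1).
\]
Compare the coefficients of $\tau^0$. On the left we get $[y_1+\dots+y_N=0]$. On the right we get a sum of functions, each depending on fewer than $|Q|$ variables.
\end{proof}

\begin{lm}\label{lm-degree}
Let $\m A$ be a nilpotent algebra of class $c$ from a congruence modular variety. Suppose that $|A|$ is a power of $q$ and that the basic operations have arity at most $m$, where $m\geq1$. Then all $n$-ary polynomials $\m p,\m g$ of $\m A$ satisfy
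\[
\deg\,[\m p(\ov x)=\m g(\ov x)]\leq m^{c-1}|A|.
\]
\end{lm}

\begin{proof}
We use induction on $c$. If $c=0$, the function is constant and has degree $0$. Let $c\geq1$ and write $A=Q\times B$ as in Theorem~\ref{thm-fm}. Denote the two components of a polynomial $\m p$ by $\m p_Q\colon A^n\to Q$ and $\m p_B\colon A^n\to B$. Put $D=m^{c-2}|B|$, and note that $mD\geq1$.

The map $\m p_B$ is a polynomial of $\m B$ evaluated at the $B$-components of the variables, and each of those components has cost at most $1$. So the induction hypothesis and \eqref{eq-subst} give, for all polynomials $\m p$ and $\m g$,
\[
\deg\,[\m p_B=\m g_B]\leq D .
\]
Letting $\m g$ range over the constants, we also get $\cost{\m p_B}\leq D$.

Next, every $\m p_Q$ is a sum of maps $A^n\to Q$ of cost at most $mD$. We check this along the construction of $\m p$. If $\m p$ is a variable or a constant, then $\cost{\m p_Q}\leq1\leq mD$. If $\m p=f(\m p^1,\dots,\m p^l)$, then
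\[
\m p_Q=\sum_{i=1}^l\lambda_{f,i}(\m p^i_Q)+t_f(\m p^1_B,\dots,\m p^l_B).
\]
The last term has cost at most $mD$ by \eqref{eq-cost}. Each $\m p^i_Q$ is already a sum of the required kind. The endomorphism $\lambda_{f,i}$ acts on this sum term by term, and by \eqref{eq-cost} it increases no cost.

Negation does not change the cost either, so $\m p_Q-\m g_Q=u_1+\dots+u_N$ with $\cost{u_i}\leq mD$ for all $i$. Now
\[
[\m p=\m g]=[\m p_B=\m g_B]\cdot[u_1+\dots+u_N=0].
\]
By Lemma~\ref{lm-sum} and \eqref{eq-subst}, the degree of this product is at most
\[
D+(|Q|-1)\,mD\leq|Q|\,mD=m^{c-1}|A|.\qedhere
\]
\end{proof}

\section{Behavior of functions of low degree}\label{sec-low}

\begin{lm}\label{lm-control}
Let $\chi\colon X^n\to\F_q$ be a nonzero function. There is a set $S$ of at most $\deg\chi$ variables such that every assignment to the variables outside $S$ extends to a point where $\chi\neq0$.
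\end{lm}

\begin{proof}
We use induction on $\deg\chi$. If $\chi$ is constant, take $S=\emptyset$. Otherwise $\chi$ depends on some variable, say $x_n$, so there are $a,b\in X$ for which
\[
\chi'(x_1,\dots,x_{n-1})=\chi(x_1,\dots,x_{n-1},a)-\chi(x_1,\dots,x_{n-1},b)
\]
is a nonzero function. In this difference the monomials without $x_n$ cancel and the others lose a factor, so $\deg\chi'<\deg\chi$. Let $S'$ be the set that the induction hypothesis provides for $\chi'$. Wherever $\chi'\neq0$, one of the choices $x_n=a$ and $x_n=b$ makes $\chi\neq0$. Thus $S=S'\cup\{x_n\}$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-control}]
If $\m p=\m g$ has a solution, then $\chi=[\m p=\m g]$ is a nonzero function. Its degree is at most $d$ by Lemma~\ref{lm-degree}. Apply Lemma~\ref{lm-control}.
\end{proof}

\section{Deterministic algorithm}\label{sec-det}

\begin{proof}[Proof of Theorem~\ref{thm-det}]
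Fix $0\in A$. Evaluate the circuit on all tuples with at most $d$ nonzero entries, and accept if one of them is a solution. There are $O(n^d)$ such tuples, so this takes time $O(n^dk)$. If the equation is solvable, take $S$ from Theorem~\ref{thm-control} and assign $0$ to the variables outside $S$. This assignment extends to a solution, which is one of the tested tuples.
\end{proof}

\section{Randomized algorithm}\label{sec-rand}

\begin{proof}[Proof of Theorem~\ref{thm-rand}]
Choose the value of each variable independently, by applying a fixed surjection onto $A$ to $\lceil\log_2|A|\rceil$ random bits. Each element of $A$ is then chosen with probability at least $1/(2|A|)$. Accept if the chosen tuple is a solution. This trial takes time $O(k)$ and never accepts an unsolvable equation.

If the equation is solvable, take $S$ from Theorem~\ref{thm-control}. Whatever values the other variables receive, some assignment to $S$ completes them to a solution, and it is chosen with probability at least $(2|A|)^{-d}$. So $(2|A|)^d$ independent trials, a number depending only on $\m A$, all fail with probability less than $1/2$.
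\end{proof}

\section{Conclusions}\label{sec-conc}

We end with three remarks, none of which is needed for the proofs above.

First, a finite supernilpotent algebra from a congruence modular variety is a direct product of nilpotent algebras of prime power order \cite{Kea,AMu}. An equation is solvable in a product exactly when it is solvable in each factor. So, as in \cite{KK}, both algorithms extend to all such algebras, and in particular to finite nilpotent groups.

Second, the power of $m$ in Theorem~\ref{thm-control} is optimal, as \cite[Example~7.1]{KK} shows. For $m,h\geq2$, expand the group $\mathbb Z_q^h$ by $m$-ary operations $p_1,\dots,p_{h-1}$. The $i$-th coordinate of $p_i$ is the product of the $(i+1)$-st coordinates of its arguments, and the other coordinates are $0$. This algebra has class $c=h$. Nesting the operations multiplies the last coordinates of $m^{c-1}$ variables. The equation stating that this product is $1$ is solvable, but only with all variables nonzero.

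Third, Theorem~\ref{thm-control} shows that the solutions of a solvable equation form at least a fraction $|A|^{-d}$ of $A^n$. The usual random subspace argument for Reed--Muller codes improves this to $2^{-d-1}$, which exceeds the fraction $q^{-m^h|A|-q\log_2q}$ obtained in \cite[Section~6]{KK}. Indeed, $\m A$ has a term $M$ with $M(x,y,y)=M(y,y,x)=x$, and each map $z\mapsto M(z,0,x)$ is a permutation of $A$ \cite[Theorem~6.2 and Corollary~7.4]{FM}. Fix a solution $\ov a$, and choose $\ov r_1,\dots,\ov r_{d+1}\in A^n$ uniformly and independently. For $\varepsilon\in\{0,1\}^{d+1}$, let $\ov z_j=\ov r_j$ if $\varepsilon_j=1$ and $\ov z_j=\ov 0$ otherwise. Let $\ov a_\varepsilon$ arise from $\ov a$ by applying the coordinatewise maps $\ov x\mapsto M(\ov z_j,\ov 0,\ov x)$ for $j=1,\dots,d+1$ in turn.

The condition that $\ov a_\varepsilon$ is a solution is a polynomial equation in the entries of the $\ov z_j$, and each entry has cost at most $1$ as a function of $\varepsilon$. By Lemma~\ref{lm-degree} and \eqref{eq-subst}, its characteristic function has degree at most $d$ in $\varepsilon$. The condition holds for $\varepsilon=0$, so by Lemma~\ref{lm-control} it also holds for some $\varepsilon\neq0$. For each fixed $\varepsilon\neq0$ the point $\ov a_\varepsilon$ is uniformly distributed in $A^n$, and the union bound gives the claimed fraction.

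\begin{thebibliography}{99}

\bibitem{AicFree} E.~Aichinger, \emph{Bounding the free spectrum of nilpotent algebras of prime power order}, Israel J. Math. 230 (2019), 919--947.

\bibitem{Aic} E.~Aichinger, \emph{Solving systems of equations in supernilpotent algebras}, MFCS 2019, LIPIcs 138; arXiv:1901.07862.

\bibitem{AMo} E.~Aichinger and J.~Moosbauer, \emph{Chevalley--Warning type results on abelian groups}, J. Algebra 569 (2021), 30--66.

\bibitem{AMu} E.~Aichinger and N.~Mudrinski, \emph{Some applications of higher commutators in Mal'cev algebras}, Algebra Universalis 63 (2010), 367--403.

\bibitem{Alon} N.~Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. 8 (1999), 7--29.

\bibitem{BST} D.~A.~Mix Barrington, H.~Straubing and D.~Th\'erien, \emph{Non-uniform automata over groups}, Inform. and Comput. 89 (1990), 109--132.

\bibitem{Fol} A.~F\"oldv\'ari, \emph{The complexity of the equation solvability problem over nilpotent groups}, J. Algebra 495 (2018), 289--303.

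\bibitem{FM} R.~Freese and R.~McKenzie, \emph{Commutator Theory for Congruence Modular Varieties}, London Math. Soc. Lecture Note Ser. 125, Cambridge University Press, 1987.

\bibitem{GR} M.~Goldmann and A.~Russell, \emph{The complexity of solving equations over finite groups}, Inform. and Comput. 178 (2002), 253--262.

\bibitem{Hor} G.~Horv\'ath, \emph{The complexity of the equivalence and equation solvability problems over nilpotent rings and groups}, Algebra Universalis 66 (2011), 391--403.

\bibitem{IK} P.~M.~Idziak and J.~Krzaczkowski, \emph{Satisfiability in multi-valued circuits}, LICS 2018, 550--558.

\bibitem{KSz} G.~K\'arolyi and C.~Szab\'o, \emph{Evaluation of polynomials over finite rings via additive combinatorics}, arXiv:1809.06543.

\bibitem{KK} P.~Kawa\l{}ek and J.~Krzaczkowski, \emph{Even faster algorithms for CSAT over supernilpotent algebras}, MFCS 2020, LIPIcs 170, 55:1--55:13. Numbering follows arXiv:2002.08634.

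\bibitem{Kea} K.~A.~Kearnes, \emph{Congruence modular varieties with small free spectra}, Algebra Universalis 42 (1999), 165--181.

\bibitem{KeSz} K.~A.~Kearnes and \'A.~Szendrei, \emph{Is supernilpotence super nilpotence?}, Algebra Universalis 81 (2020), Paper No.~3.

\bibitem{Kom18} M.~Kompatscher, \emph{The equation solvability problem over supernilpotent algebras with Mal'cev term}, Internat. J. Algebra Comput. 28 (2018), 1005--1015.

\bibitem{Kom22} M.~Kompatscher, \emph{CC-circuits and the expressive power of nilpotent algebras}, Log. Methods Comput. Sci. 18(2) (2022), 12:1--12:15.

\bibitem{Ols} J.~E.~Olson, \emph{A combinatorial problem on finite Abelian groups, I}, J. Number Theory 1 (1969), 8--10.

\bibitem{War} E.~Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg 11 (1935), 76--83.

\end{thebibliography}

\end{document}
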